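\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}
\subsectionfont{\scshape\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}

\title{\large \bf AN ELEMENTARY DETERMINATION OF THE BOUNDARY OF THE ORBITAL BETA PROCESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assiotis and Najnudel determined, for every $\beta\in(0,\infty]$, the boundary of the Markov chain on interlacing arrays with Dixon-Anderson transition probabilities. This extends the Pickrell-Olshanski-Vershik classification of invariant measures on infinite Hermitian matrices. We give a short, self-contained proof of their theorem, including the disintegration of general consistent distributions and the almost sure convergence of the rescaled rows. It uses no Bessel functions, Jack polynomials, Dunkl transform or Choquet theory, and rests on two elementary facts. After rescaling, the $N$-th transition acts on symmetric functions as the identity plus $O(N^{-2})$. For every positive integer $\beta$, two consecutive transitions can be realised by a model which is symmetric in the two diagonal entries.
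\end{abstract}

\tableofcontents

\section{Introduction}

The ergodic measures for unitary conjugation on infinite Hermitian matrices were found by Pickrell \cite{Pickrell} and by Olshanski and Vershik \cite{OV}. Borodin and Olshanski \cite{BO} showed that their parameters can be read off, almost surely, from the spectra of large corners of the matrix. These spectra form a Markov chain, whose transition probabilities are the $\beta=2$ member of a family going back to Dixon \cite{Dixon} and Anderson \cite{Anderson}. In \cite{AN}, Assiotis and Najnudel determined the boundary of this chain for all $\beta\in(0,\infty]$.

For finite $\beta$, their proof goes through multivariate Bessel functions. It uses the representation of these functions by interlacing arrays, an asymptotic analysis of a product formula of Cuenca \cite{Cuenca}, the uniqueness and continuity theorems for the Dunkl transform, and Winkler's theory of inverse limits of simplices \cite{Winkler}. Brennecken and R\"osler \cite{BR} later obtained the limits of the Bessel functions more directly, from their expansion in Jack polynomials \cite{OO}, following the method of \cite{OV}. As far as we know, this is the simplest route available so far. To pass from these limits to a classification of measures on arrays, one still needs the other ingredients just listed.

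The aim of this paper is to prove the classification directly from the definition of the chain, using only linear algebra and textbook probability.

We begin with the definitions. Put $\theta=\beta/2$ and $W^N=\{a\in\R^N: a_1\ge\dots\ge a_N\}$. For $a\in W^N$, let $P_a(z)=\prod_i(z-a_i)$. By \emph{Dirichlet weights} we mean a random vector $w=(w_1,\dots,w_N)$ having the Dirichlet distribution with all parameters equal to $\theta$. When $\theta=\infty$ we set $w_j=1/N$.

\begin{defn}
For $N\ge2$ and $b\in W^N$, the Dixon-Anderson distribution $\Lambda^\theta_{N,N-1}(b,\cdot)$ is the law of the point $a\in W^{N-1}$ defined by
\begin{equation}\label{step}
P_a(z)=P_b(z)\sum_{j=1}^N\frac{w_j}{z-b_j},
\end{equation}
where $w$ is a vector of Dirichlet weights.
\end{defn}

The roots of the right-hand side are real and interlace with $b$. They depend continuously on $b$, so the kernels are weakly continuous.

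\begin{defn}
For $b\in W^N$, the orbital distribution $\M_b$ is the law of the Markov chain $a^{(N)}=b,a^{(N-1)},\dots,a^{(1)}$ with these transition kernels. The law of a random infinite array $(a^{(N)})_{N\ge1}$, $a^{(N)}\in W^N$, is called consistent if, for every $N$, the first $N$ rows have law $\M_{a^{(N)}}$ conditionally on $\mathcal F_N=\sigma(a^{(i)},i\ge N)$. The extreme points of the convex set of consistent distributions are called extremal.
\end{defn}

The \emph{diagonal entries} of an array are $d_N=\sum_j a^{(N)}_j-\sum_j a^{(N-1)}_j$, where the row $a^{(0)}$ is empty. If $a^{(N-1)}$ is obtained from $a^{(N)}=b$ by \eqref{step}, a comparison of coefficients gives
\begin{equation}\label{diag}
d_N=\sum_{j=1}^N w_jb_j .
\end{equation}

\begin{defn}
Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\gamma_2)$, where $\alpha^+$ and $\alpha^-$ are nonincreasing square-summable sequences of nonnegative numbers, $\gamma_1\in\R$ and $\gamma_2\ge0$. Put
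\[
\delta=\gamma_2+\sum_i(\alpha_i^+)^2+\sum_i(\alpha_i^-)^2 .
\]
We give $\Omega$ the metrizable topology of convergence of each of $\alpha_i^\pm$, $\gamma_1$ and $\delta$.

For $x\in\R^N$, define $\iota(x)\in\Omega$ as follows. The sequences $\alpha^+$ and $\alpha^-$ list the moduli of the positive and of the negative coordinates of $x$, completed by zeros, and $\gamma_1=\sum_j x_j$, $\gamma_2=0$.
\end{defn}

Using $\gamma_2$ instead of $\delta$ changes the topology but not the Borel sets. To $\omega\in\Omega$ we attach the functions
\begin{align*}
\mathfrak F_{\omega,\theta}(t)&=e^{\ii\gamma_1t-\frac{\gamma_2}{2\theta}t^2}\prod_{k\ge1}\frac{e^{-\ii\alpha_k^+t}}{(1-\ii\alpha_k^+t/\theta)^{\theta}}\prod_{k\ge1}\frac{e^{\ii\alpha_k^-t}}{(1+\ii\alpha_k^-t/\theta)^{\theta}},\qquad \mathfrak F_{\omega,\infty}(t)=e^{\ii\gamma_1t},\\
\mathsf E_\omega(z)&=e^{-\gamma_1z-\frac{\gamma_2}{2}z^2}\prod_{k\ge1}e^{z\alpha_k^+}(1-z\alpha_k^+)\prod_{k\ge1}e^{-z\alpha_k^-}(1+z\alpha_k^-).
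\end{align*}
By square-summability, $\mathfrak F_{\omega,\theta}$ is holomorphic near the real axis and $\mathsf E_\omega$ is entire. We shall prove the following two theorems of \cite{AN}.

\begin{thm}\label{main1}
Let $\theta\in(0,\infty]$. There is a bijection $\omega\mapsto\M^\theta_\omega$ from $\Omega$ onto the set of extremal consistent distributions such that, under $\M_\omega^\theta$, the diagonal entries are i.i.d.\ with characteristic function $\mathfrak F_{\omega,\theta}$.

If $\theta<\infty$, their common law is that of
\begin{equation}\label{series}
\mathcal N+\sum_{k\ge1}\alpha_k^+(g_k^+-1)-\sum_{k\ge1}\alpha_k^-(g_k^--1),
\end{equation}
where $\mathcal N$ is Gaussian with mean $\gamma_1$ and variance $\gamma_2/\theta$, the $g_k^\pm$ are gamma variables with shape $\theta$ and mean $1$, and all these variables are independent.

If $\theta=\infty$, then $\M^\infty_\omega$ is the Dirac mass at the array given by
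\begin{equation}\label{appell}
P_{a^{(N)}}(z)=\sum_{k=0}^Nc_k\frac{N!}{(N-k)!}z^{N-k},\qquad N\ge1,
\end{equation}
where $\sum_{k\ge0}c_kz^k=\mathsf E_\omega(z)$.
\end{thm}

\begin{thm}\label{main2}
Let $\theta\in(0,\infty]$. For each event $E$, the map $\omega\mapsto\M_\omega^\theta[E]$ is Borel. The formula
\[
\M^\theta_\nu[E]=\int_\Omega\M^\theta_\omega[E]\,d\nu(\omega)
\]
defines a bijection from the probability measures $\nu$ on $\Omega$ onto the consistent distributions. Under $\M^\theta_\nu$, the points $\omega_N:=\iota(a^{(N)}/N)$ converge almost surely, and their limit has law $\nu$.
\end{thm}

\begin{rmk}
In the arXiv version of \cite{AN}, the Gaussian variance is printed as $\gamma_2/2\theta$ and $\mathfrak F_{\omega,\infty}(t)$ as $e^{\ii\gamma_1}$. The values above are the ones which agree with the formula for $\mathfrak F_{\omega,\theta}$.
\end{rmk}

\begin{rmk}
Several parts of our argument are taken from earlier work. The use of backward martingales is Vershik's ergodic method \cite{Vershik,OV}. The description of convergence in $\Omega$ by power sums, the treatment of $\theta=\infty$, and the study of $d_1$ through gamma variables follow \cite{AN}, with some shortcuts. See also \cite{Assiotis} for the functions $\mathsf E_\omega$.

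What is new, to our knowledge, is the way the remaining steps are done. Lemma \ref{onestep} yields the uniqueness and the extremality of the limit measures together, and takes the place of the Bessel asymptotics and the Dunkl transform. The operators in that lemma are diagonalised by Jack polynomials, see \cite{OO}, but we only need a first-order computation. Section \ref{secexch} gives an elementary proof that the diagonal entries are exchangeable. This fact is known: it expresses the symmetry of the multivariate Bessel functions \cite{GK,OO,Cuenca}.
\end{rmk}

The outside results we use are the backward martingale convergence theorem, the theorems of Prokhorov, L\'evy and Kolmogorov, and the following standard facts.
\begin{itemize}
\item If $g_1,\dots,g_N$ are independent gamma variables with shape $\theta$ and mean $1$, and $S$ is their sum, then $(g_j/S)_j$ is a vector of Dirichlet weights independent of $S$.
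\item A real variable $X$ whose characteristic function is holomorphic near $0$ satisfies $\E e^{\varepsilon|X|}<\infty$ for some $\varepsilon>0$. A law on $\R^K$ with such an exponential moment is determined by its moments.
\end{itemize}

\paragraph{Organisation of the paper} Section \ref{secinfty} collects the properties of $\Omega$ that we need and settles the case $\theta=\infty$. In Section \ref{secsteps} we state three propositions and deduce both theorems for $\theta<\infty$ from them. The propositions are proven in Sections \ref{secexch}, \ref{secnec} and \ref{secsuff}.

\section{The Olshanski-Vershik conditions and the case $\theta=\infty$}\label{secinfty}

A sequence of rows $b^{(N)}\in W^N$ satisfies the \emph{Olshanski-Vershik conditions} if $\iota(b^{(N)}/N)$ converges in $\Omega$.

Let $\Sym=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions, in which the power sum $p_k$ has degree $k$. We write $\Sym_n$ for its homogeneous component of degree $n$, which is finite-dimensional, and $e_k$ for the elementary symmetric functions. We regard elements of $\Sym$ as functions on $\Omega$ by setting
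\[
p_1(\omega)=\gamma_1,\qquad p_2(\omega)=\delta,\qquad p_k(\omega)=\sum_i(\alpha_i^+)^k+\sum_i(-\alpha_i^-)^k\quad(k\ge3).
\]
Then $f(\iota(x))=f(x)$ for all $f\in\Sym$ and $x\in\R^N$. Expanding the logarithm of $\mathsf E_\omega$ near $z=0$ gives
\begin{equation}\label{newton}
\mathsf E_\omega(z)=\exp\Big(-\sum_{k\ge1}p_k(\omega)\frac{z^k}{k}\Big)=\sum_{k\ge0}(-1)^ke_k(\omega)z^k .
\end{equation}

\begin{lem}\label{omega}
\begin{enumerate}[(i)]
\item The sets $\Omega_R=\{|\gamma_1|\le R,\ \delta\le R\}$ are compact. If $h:\R\to\mathbb C$ is continuous and $h(s)=O(|s|^3)$ at $0$, then $\sum_ih(\alpha_i^+)+\sum_ih(-\alpha_i^-)$ is continuous on $\Omega$. In particular, every $f\in\Sym$ is continuous on $\Omega$.
\item The $p_k$ separate the points of $\Omega$. A sequence in $\Omega$ converges if and only if every $p_k$ converges along it.
\item Every $\omega\in\Omega$ is the limit of $\iota(x^{(N)})$ for some sequence $x^{(N)}\in W^N$.
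\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\Omega_R$ we have $\alpha_i^\pm\le\sqrt{R/i}$. Hence, in the coordinates $(\alpha^\pm,\gamma_1,\delta)$, the set $\Omega_R$ is a closed subset of a product of compact intervals, and the two series converge uniformly on it. Every convergent sequence lies in some $\Omega_R$.

(ii) By \eqref{newton}, the $p_k(\omega)$ determine the entire function $\mathsf E_\omega$. Its zeros give $\alpha^\pm$, and $p_1,p_2$ give $\gamma_1,\delta$. A sequence along which all the $p_k$ converge therefore lies in some $\Omega_R$ and has only one limit point. The converse is contained in (i).

(iii) For large $N$, let $r=\lfloor\sqrt N\rfloor$ and $s=\gamma_1-\sum_{i\le r}(\alpha_i^+-\alpha_i^-)$. By the Cauchy-Schwarz inequality, $s=O(\sqrt r)$. Let $x^{(N)}$ consist of the numbers $\alpha_i^+$ and $-\alpha_i^-$ for $i\le r$, of $r$ copies of each of $\pm\sqrt{\gamma_2/2r}$, and of $N-4r$ copies of $s/(N-4r)$. The coordinates in the last two groups tend to $0$ uniformly. Moreover $p_1(x^{(N)})=\gamma_1$ and $p_2(x^{(N)})\to\delta$.
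\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} for $\theta=\infty$]
Here \eqref{step} reads $P_a=P_b'/N$. For $b\in W^N$ and $k\le N$, put
\begin{equation}\label{ck}
c_k(b)=(-1)^k\frac{(N-k)!}{N!}\,e_k(b)=(-1)^k\frac{N^k(N-k)!}{N!}\,e_k(b/N).
\end{equation}
The relation $P_a=P_b'/N$ means that $c_k(a)=c_k(b)$ for all $k<N$. So the consistent distributions are exactly the probability measures on the set $\mathcal A$ of real arrays which satisfy \eqref{appell} for some sequence $(c_k)$.

For an array in $\mathcal A$, \eqref{ck} gives $(-1)^ke_k(\omega_N)\to c_k$ for every $k$. The $e_k$ generate $\Sym$, so by Lemma \ref{omega}(ii) the points $\omega_N$ converge to some $\omega$. By \eqref{newton}, $\sum_k c_kz^k=\mathsf E_\omega(z)$.

Conversely, let $\omega\in\Omega$, and define $(c_k)$ by this last identity. Choose $b^{(N)}\in W^N$ with $\iota(b^{(N)}/N)\to\omega$. Then $c_k(b^{(N)})\to c_k$. Hence the degree $K$ polynomial in \eqref{appell} is the limit of $K!/N!$ times the $(N-K)$-th derivative of $P_{b^{(N)}}$. By Rolle's theorem it is a limit of monic real-rooted polynomials, so it is real-rooted.

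Thus \eqref{appell} defines a continuous bijection from $\Omega$ onto $\mathcal A$, whose inverse is the Borel map $\lim_N\omega_N$. Also $\sum_ja_j^{(N)}=-Nc_1=N\gamma_1$, so $d_N=\gamma_1$ for all $N$. Both theorems follow.
\end{proof}

\section{The main steps of the proof for $\theta<\infty$}\label{secsteps}

From now on $\theta$ is finite, and we omit it from the notation. Convergence of distributions on arrays means weak convergence of the law of the first $K$ rows, for each $K$. In Propositions \ref{necessity} and \ref{sufficiency}, the rows $b^{(N)}\in W^N$ are deterministic, and $N$ runs through an arbitrary infinite set of positive integers.

\begin{prop}\label{exchange}
For every $b\in W^N$, the vector $(d_1,\dots,d_N)$ is exchangeable under $\M_b$. In particular, by \eqref{diag}, $d_1$ has the law of $\sum_jw_jb_j$.
\end{prop}

\begin{prop}\label{necessity}
\begin{enumerate}[(i)]
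\item If the laws of $d_1$ under $\M_{b^{(N)}}$ are tight, then the points $\iota(b^{(N)}/N)$ stay in a compact subset of $\Omega$.
\item If $\iota(b^{(N)}/N)\to\omega$, then the characteristic functions of these laws converge pointwise to $\mathfrak F_\omega$.
\end{enumerate}
\end{prop}

\begin{prop}\label{sufficiency}
There are consistent distributions $\M_\omega$, $\omega\in\Omega$, with the following properties.
\begin{enumerate}[(i)]
\item If $\iota(b^{(N)}/N)\to\omega$, then $\M_{b^{(N)}}\to\M_\omega$.
\item Under $\M_\omega$, we have $p_k(\omega_N)\to p_k(\omega)$ in $L^2$ for every $k$.
\item For each event $E$, the map $\omega\mapsto\M_\omega[E]$ is Borel.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} for $\theta<\infty$]
\emph{Disintegration.} Let $\M$ be a consistent distribution, and let $\M_{\rm tail}$ be a regular conditional distribution of the array given $\bigcap_N\mathcal F_N$. Let $\varphi$ be a bounded continuous function of finitely many rows. By backward martingale convergence, almost surely
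\[
\M_{a^{(N)}}[\varphi]=\E[\varphi\mid\mathcal F_N]\longrightarrow\M_{\rm tail}[\varphi].
\]
Applying this to a countable convergence-determining family of functions, we get $\M_{a^{(N)}}\to\M_{\rm tail}$ almost surely.

Fix an outcome for which this convergence holds. By Proposition \ref{necessity}(i), the sequence $(\omega_N)$ is relatively compact. By Proposition \ref{sufficiency}(i), each of its limit points $\omega$ satisfies $\M_\omega=\M_{\rm tail}$. The map $\omega\mapsto\M_\omega$ is injective, by Proposition \ref{sufficiency}(ii) and Lemma \ref{omega}(ii). Hence $\omega_N$ converges to a point $\omega_\infty$, and $\M_{\rm tail}=\M_{\omega_\infty}$. Taking expectations, we obtain $\M=\M_\nu$, where $\nu$ is the law of $\omega_\infty$.

\emph{Uniqueness and extremality.} Under $\M_\omega$ we have $\omega_\infty=\omega$ almost surely, again by Proposition \ref{sufficiency}(ii). For any $\nu$, the mixture $\M_\nu$ is therefore a consistent distribution under which $\omega_\infty$ has law $\nu$. This proves Theorem \ref{main2}. The bijection $\nu\mapsto\M_\nu$ is affine, so the extremal consistent distributions are the images $\M_\omega$ of the Dirac masses.

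\emph{Diagonal entries.} We work under $\M_\omega$. The sequence $(d_i)_{i\ge1}$ is exchangeable by Proposition \ref{exchange}. Since $\omega_N\to\omega$, Proposition \ref{necessity}(ii) gives $\E[e^{\ii td_1}\mid\mathcal F_N]\to\mathfrak F_\omega(t)$ almost surely. The entries $d_{N+1},d_{N+2},\dots$ are $\mathcal F_N$-measurable. So, for bounded measurable $\psi$ and $N\to\infty$,
\begin{align*}
\E\big[e^{\ii td_1}\psi(d_2,\dots,d_K)\big]&=\E\Big[\E[e^{\ii td_1}\mid\mathcal F_N]\,\psi(d_{N+1},\dots,d_{N+K-1})\Big]\\
&=\mathfrak F_\omega(t)\,\E[\psi(d_1,\dots,d_{K-1})]+o(1).
\end{align*}
By induction on $K$, the $d_i$ are i.i.d.\ with characteristic function $\mathfrak F_\omega$.

Finally, the terms of the two series in \eqref{series} are independent and centred, with summable variances $(\alpha_k^\pm)^2/\theta$. So the series converge almost surely, and the characteristic function of \eqref{series} is the product defining $\mathfrak F_\omega$.
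\end{proof}

\section{Exchangeability of the diagonal entries}\label{secexch}

In this section we prove Proposition \ref{exchange}.

\subsection{Two reductions}

It suffices to treat the case where $\beta=2\theta$ is a positive integer. Indeed, by \eqref{step} and \eqref{diag}, $d_N$ and the $e_k(a^{(N-1)})$ are polynomials in $(w,b)$, invariant under simultaneous permutations of $w$ and $b$. The weights $w$ are exchangeable, and their moments are rational functions of $\theta$ with no poles in $(0,\infty)$. Hence, for a symmetric polynomial $f$ and an integer $s\ge0$, the expectation $\M_b[f(a^{(N-1)})d_N^s]$ is a symmetric polynomial in $b$ whose coefficients are rational functions of this kind. By induction on $N$, the same is true of
\[
\M_b\big[d_1^{s_1}\cdots d_N^{s_N}\big].
\]
The $d_i$ lie in $[b_N,b_1]$, so exchangeability is equivalent to the symmetry of these moments in $(s_1,\dots,s_N)$. An identity between rational functions which holds for infinitely many $\theta$ holds for all $\theta$.

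Next, it suffices to show that, for all $N\ge2$ and $b\in W^N$,
\begin{equation}\label{swap}
(a^{(N-2)},d_N,d_{N-1})\overset{\rm law}{=}(a^{(N-2)},d_{N-1},d_N)\qquad\text{under }\M_b .
\end{equation}
Indeed, apply \eqref{swap} at level $K\le N$, conditionally on the rows of index at least $K$. By the Markov property, the law of $(d_1,\dots,d_N)$ is then invariant under the transposition of $d_{K-1}$ and $d_K$.

\subsection{A symmetric model for two transitions}

Let $\beta$ be a positive integer, $B=\operatorname{diag}(b_1,\dots,b_N)$, and $G=(z-B)^{-1}$ for real $z>b_1$. Let $u$ be a unit column vector in $\R^N$, and let $V$ be a real $N\times\beta$ matrix with $\tr V^\T V=1$ and rows $V_1,\dots,V_N$. Define $\Phi(u,V)=(Q,D,D')$ by
\begin{gather*}
Q(z)=P_b(z)\Big((u^\T Gu)\,\tr(V^\T GV)-|u^\T GV|^2\Big),\\
D=u^\T Bu,\qquad D'=\tr(V^\T BV).
\end{gather*}
When $Q$ is expanded as a double sum, the diagonal terms cancel:
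\begin{equation}\label{Q}
Q(z)=\sum_{i\ne j}\Big(u_i^2|V_j|^2-\langle u_iV_i,u_jV_j\rangle\Big)\prod_{k\ne i,j}(z-b_k).
\end{equation}
So $Q$ is a polynomial in $z$, and $\Phi$ is continuous.

Now let $u_j=\sqrt{w_j}$, where $w$ is a vector of Dirichlet weights. Let $V$ be independent of $u$ and uniform on the unit sphere of $\R^{N\times\beta}$. Put $\xi=u^\T V$, a row vector in $\R^\beta$, and write
\[
V=u\xi+\sqrt{1-|\xi|^2}\;V^\circ,\qquad u^\T V^\circ=0 .
\]
By rotation invariance, the conditional law of $\xi$ given $u$ does not depend on $u$. Given $(u,\xi)$, the matrix $V^\circ$ is uniform on the unit sphere of $\{X\in\R^{N\times\beta}:u^\T X=0\}$. In particular, $(u,V^\circ)$ is independent of $\xi$.

The next two lemmas together give \eqref{swap}.

\begin{lem}\label{model}
The triple $\Phi(u,V^\circ)$ has the law of $(P_{a^{(N-2)}},d_N,d_{N-1})$ under $\M_b$.
\end{lem}

\begin{proof}
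Condition on $u$. Let $v_1,\dots,v_{N-1}$ be an orthonormal basis of $u^\perp$ which diagonalises the compression of $B$ to $u^\perp$, with eigenvalues $a_1\ge\dots\ge a_{N-1}$. In the basis $(u,v_1,\dots,v_{N-1})$, Cramer's rule and the Schur complement formula give
\[
u^\T Gu=\frac{P_a(z)}{P_b(z)},\qquad
\sum_{k=1}^{N-1}\frac{(v_k^\T\eta)^2}{z-a_k}=\eta^\T G\eta-\frac{(u^\T G\eta)^2}{u^\T Gu}\quad\text{for }\eta\perp u .
\]
The first identity shows that $a$ and $D$ are obtained from $b$ by \eqref{step} and \eqref{diag}.

The $N-1$ vectors $v_k^\T V^\circ\in\R^\beta$ together form a uniform point on the unit sphere of $\R^{(N-1)\beta}$. Hence their squared norms $w_k'=|v_k^\T V^\circ|^2$ are Dirichlet weights, whatever the value of $u$. Summing the second identity over the columns $\eta$ of $V^\circ$, and using $v_k^\T Bv_l=a_k\mathbf 1_{k=l}$, we find
\[
Q(z)=P_a(z)\sum_{k=1}^{N-1}\frac{w_k'}{z-a_k},\qquad D'=\sum_{k=1}^{N-1}w_k'a_k .
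\]
These are \eqref{step} and \eqref{diag} for the second transition.
\end{proof}

\begin{lem}
The law of $\Phi(u,V^\circ)$ is invariant under the exchange of its last two components.
\end{lem}

\begin{proof}
We first consider $\Phi(u,V)$. Since $V$ is a normalised standard Gaussian matrix, we can write $V_j=r_jn_j$, where $r=(r_j)_j$ has the same law as $u$, the $n_j$ are uniform unit vectors in $\R^\beta$, and $u,r,n_1,\dots,n_N$ are independent. Then
\[
\xi=\sum_ju_jr_jn_j,\qquad D=\sum_ju_j^2b_j,\qquad D'=\sum_jr_j^2b_j .
\]
Exchanging $u$ and $r$ preserves the joint law and swaps $D$ with $D'$. It fixes $\xi$, and by \eqref{Q} it also fixes $Q$. So $\Phi(u,V)$ has the asserted invariance conditionally on $\{|\xi|<\varepsilon\}$, an event of positive probability for every $\varepsilon>0$.

On this event $|V-V^\circ|\le2\varepsilon$, and the conditioning does not change the law of $(u,V^\circ)$. Letting $\varepsilon\to0$ and using the continuity of $\Phi$ completes the proof.
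\end{proof}

\begin{rmk}
The description of one transition as a compression to a random hyperplane is classical, see \cite{Neretin,FR}. Matrix models for the whole array exist for $\beta=1,2,4$, and three values are not enough to identify a rational function. Two transitions, however, involve only a $2\times2$ determinant, whose off-diagonal entry $u^\T GV$ may be a vector of any dimension $\beta$. This reflects the existence of rank two Euclidean Jordan algebras for every positive integer $\beta$, see \cite{FK}.
\end{rmk}

\section{The bottom entry and the necessity of the Olshanski-Vershik conditions}\label{secnec}

\begin{proof}[Proof of Proposition \ref{necessity}]
Write $x=b^{(N)}/N$. Let $g_1,g_2,\dots$ be independent gamma variables with shape $\theta$ and mean $1$, and put
\[
S_N=\sum_{j=1}^Ng_j,\qquad Y_N=\sum_{j=1}^Ng_jx_j .
\]
By Proposition \ref{exchange}, $d_1$ has the law of $Y_N/(S_N/N)$. Since $S_N/N\to1$ almost surely, it is enough to prove both assertions for $Y_N$. We have
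\[
\E e^{\ii tY_N}=\prod_{j=1}^N(1-\ii tx_j/\theta)^{-\theta}=\mathfrak F_{\iota(x)}(t).
\]

(i) By tightness, there is $t>0$ such that, for all $N$,
\[
\frac12\le\big|\E e^{\ii tY_N}\big|=\prod_{j=1}^N\big(1+t^2x_j^2/\theta^2\big)^{-\theta/2}\le\big(1+t^2p_2(x)/\theta^2\big)^{-\theta/2}.
\]
So $p_2(x)$ is bounded. The variables $Y_N-p_1(x)$ are centred with variance $p_2(x)/\theta$, hence tight. Since the $Y_N$ are tight too, $p_1(x)$ is bounded. Thus $\iota(x)$ stays in some $\Omega_R$.

(ii) Fix $t\in\R$, and let $h(s)=-\theta\log(1-\ii ts/\theta)-\ii ts+t^2s^2/(2\theta)$. This function is $O(|s|^3)$ at $0$, and
\[
\mathfrak F_\omega(t)=\exp\Big(\ii\gamma_1t-\frac{\delta t^2}{2\theta}+\sum_ih(\alpha_i^+)+\sum_ih(-\alpha_i^-)\Big).
\]
By Lemma \ref{omega}(i), the right-hand side is continuous in $\omega$.
\end{proof}

\section{Sufficiency of the Olshanski-Vershik conditions}\label{secsuff}

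\subsection{The action of one transition on symmetric functions}

\begin{lem}\label{onestep}
Fix $n\ge1$ and a norm on $\Sym_n$. There are linear maps $L_N:\Sym_n\to\Sym_n$, $N\ge2$, such that $\|L_N-I\|=O(N^{-2})$ and
\[
\int f\Big(\frac{a}{N-1}\Big)\,\Lambda_{N,N-1}(b,da)=(L_Nf)\Big(\frac bN\Big)
\]
for all $f\in\Sym_n$ and $b\in W^N$.
\end{lem}

\begin{proof}
Put $x=b/N$, $y=a/N$ and $m_k=\sum_jw_jx_j^k$. Replacing $z$ by $N/z$ in \eqref{step} gives
\[
\prod_{i=1}^{N-1}(1-zy_i)=\prod_{j=1}^N(1-zx_j)\cdot\Big(1+\sum_{k\ge1}m_kz^k\Big).
\]
Taking logarithms, we get $p_k(y)=p_k(x)-km_k+R_k$. Here $R_k$ is a universal linear combination of products $m_{k_1}\cdots m_{k_r}$ with $r\ge2$ and $k_1+\dots+k_r=k$. Hence, for a basis element $f=p_{\lambda_1}\cdots p_{\lambda_l}$ of $\Sym_n$,
\[
f(y)=f(x)-\sum_{i=1}^l\lambda_im_{\lambda_i}\prod_{j\ne i}p_{\lambda_j}(x)+R .
\]
The remainder $R$ is a finite sum, whose form does not depend on $N$, of terms $q(x)\,m_{k_1}\cdots m_{k_r}$ with $2\le r\le n$ and $q\in\Sym_{n-k_1-\dots-k_r}$.

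Since $\E m_k=p_k(x)/N$, the expectation of $f(y)-R$ is $(1-n/N)f(x)$.

To handle $R$, write $w_j=g_j/S_N$ as in Section \ref{secnec}. The variables $Z_k=S_Nm_k=\sum_jg_jx_j^k$ have joint cumulants
\[
\kappa(Z_{k_1},\dots,Z_{k_s})=\kappa_s(g_1)\,p_{k_1+\dots+k_s}(x),
\]
where $\kappa_s(g_1)$ is the $s$-th cumulant of $g_1$. So $\E[Z_{k_1}\cdots Z_{k_r}]$ is the value at $x$ of an element of $\Sym_{k_1+\dots+k_r}$ which does not depend on $N$. Since $S_N$ is independent of $w$, this moment equals $\E[S_N^r]\,\E[m_{k_1}\cdots m_{k_r}]$. Therefore
\[
\E f(y)=\Big(1-\frac nN\Big)f(x)+\sum_{r=2}^n\frac{(A_rf)(x)}{\E[S_N^r]},
\]
where the $A_r$ are linear maps on $\Sym_n$ which do not depend on $N$. By homogeneity, we may take
\[
L_N=\Big(1-\frac1N\Big)^{-n}\bigg[\Big(1-\frac nN\Big)I+\sum_{r=2}^n\frac{A_r}{\E[S_N^r]}\bigg].
\]
As $\E[S_N^r]\ge N^r$ and $(1-1/N)^{-n}(1-n/N)=1+O(N^{-2})$, the lemma follows.
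\end{proof}

\subsection{Convergence of the orbital distributions}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
By Lemma \ref{onestep}, $\sum_N\|L_N-I\|<\infty$ on each $\Sym_n$. Hence the limits
\[
T_K=\lim_{N\to\infty}L_NL_{N-1}\cdots L_{K+1}
\]
exist, and
\begin{equation}\label{TK}
\|T_K-I\|\le\prod_{N>K}\big(1+\|L_N-I\|\big)-1\underset{K\to\infty}{\longrightarrow}0 .
\end{equation}
We extend $L_N$ and $T_K$ linearly to $\Sym$, letting them fix the constants.

(i) Suppose that $\iota(b^{(N)}/N)\to\omega$. Such a sequence exists for each $\omega$, by Lemma \ref{omega}(iii). For $f\in\Sym$, Lemmas \ref{onestep} and \ref{omega}(i) give
\[
\M_{b^{(N)}}\big[f(a^{(K)}/K)\big]=(L_N\cdots L_{K+1}f)(b^{(N)}/N)\longrightarrow(T_Kf)(\omega).
\]
The choice $f=p_2$ shows that each row is tight. So every subsequence of $(\M_{b^{(N)}})$ has a further subsequence which converges to a distribution $\M$ on infinite arrays. This limit is consistent, because the kernels are weakly continuous. The convergence above also applies to $f^2$, which gives uniform integrability. Hence
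\begin{equation}\label{moments}
\M\big[f(a^{(K)}/K)\big]=(T_Kf)(\omega),\qquad f\in\Sym,\ K\ge1 .
\end{equation}

We check that these moments determine $\M$. By Proposition \ref{necessity}(ii), $d_1$ has characteristic function $\mathfrak F_\omega$ under $\M$. So $\M[e^{\varepsilon|d_1|}]<\infty$ for some $\varepsilon>0$. By Proposition \ref{exchange}, given $a^{(K)}$, the entry $d_1$ has the law of $\sum_jw_ja_j^{(K)}$. Put $\rho=\max_j|a_j^{(K)}|$. If the weight of a coordinate of modulus $\rho$ is at least $3/4$, then this sum has modulus at least $\rho/2$. Therefore
\[
\mathbb P(w_1\ge3/4)\;\M\big[e^{\varepsilon\rho/2}\big]\le\M\big[e^{\varepsilon|d_1|}\big]<\infty ,
\]
and $\mathbb P(w_1\ge3/4)>0$.

Now permute the coordinates of $a^{(K)}$ uniformly at random. The resulting vector has an exponential moment. Its moments are expectations of symmetric polynomials in $a^{(K)}$, so they are given by \eqref{moments}. They determine its law, and hence the law of $a^{(K)}$. By consistency, the laws of the rows determine $\M$.

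Thus $\M$ depends only on $\omega$. We call it $\M_\omega$, and (i) is proven.

(ii) By \eqref{moments} and \eqref{TK}, $\M_\omega[f(\omega_K)]\to f(\omega)$ as $K\to\infty$, for every $f\in\Sym$. Apply this to $f=p_k$ and $f=p_k^2$.

(iii) The moments \eqref{moments} are continuous in $\omega$ and determine the law of $a^{(K)}$. By the method of moments, this law is weakly continuous in $\omega$. By the weak continuity of the kernels, so is the law of the first $K$ rows. The monotone class theorem now gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} G. W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. 3 (1991), 415--417.

\bibitem{Assiotis} T. Assiotis, \emph{Random entire functions from random polynomials with real zeros}, Adv. Math. 410 (2022), 108701.

\bibitem{AN} T. Assiotis and J. Najnudel, \emph{The boundary of the orbital beta process}, Mosc. Math. J. 21 (2021), 659--694; arXiv:1905.08684.

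\bibitem{BO} A. Borodin and G. Olshanski, \emph{Infinite random matrices and ergodic measures}, Comm. Math. Phys. 223 (2001), 87--123.

\bibitem{BR} D. Brennecken and M. R\"osler, \emph{Limits of Bessel functions for root systems as the rank tends to infinity}, arXiv:2401.02515.

\bibitem{Cuenca} C. Cuenca, \emph{Universal behavior of the corners of orbital beta processes}, arXiv:1807.06134.

\bibitem{Dixon} A. L. Dixon, \emph{Generalizations of Legendre's formula $KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields 131 (2005), 1--61.

\bibitem{GK} T. Guhr and H. Kohler, \emph{Recursive construction for a class of radial functions. I. Ordinary space}, J. Math. Phys. 43 (2002); arXiv:math-ph/0011007.

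\bibitem{Neretin} Yu. A. Neretin, \emph{Rayleigh triangles and non-matrix interpolation of matrix beta integrals}, Sb. Math. 194 (2003), 515--540.

\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997), 69--78.

\bibitem{OV} G. Olshanski and A. Vershik, \emph{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem{Pickrell} D. Pickrell, \emph{Mackey analysis of infinite classical motion groups}, Pacific J. Math. 150 (1991), 139--166.

\bibitem{Vershik} A. M. Vershik, \emph{Description of invariant measures for the actions of some infinite-dimensional groups}, Soviet Math. Dokl. 15 (1974), 1396--1400.

\bibitem{Winkler} G. Winkler, \emph{Choquet order and simplices}, Lecture Notes in Mathematics 1145, Springer, 1985.

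\end{thebibliography}

\end{document}
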